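\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bbS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}

\title{Optimal gradient estimates for the semigroup of the kinetic Brownian motion in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal factors, the best constant $K$ in the estimate $|(d_xP_Tf,v)|\le K(P_T|f|^p(x))^{1/p}$ for the planar kinetic Brownian motion. The result holds simultaneously for all times $T>0$, all exponents $p>1$ and all directions $v$. In large time the whole gradient decays like $T^{-1/2}$. This replaces the rates $T^{-1/4}$ and $T^{-1/2}\ln T$ of Arnaudon, Bénéfice, Bonnefont and Féral. We also compute the exact asymptotic constant, in every dimension. The reverse logarithmic Sobolev inequality is shown to fail and a substitute is given. As an application, we obtain Liouville theorems for nonnegative and for subquadratic harmonic functions.
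\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and earlier work}

The kinetic Brownian motion in the plane describes a particle which moves at unit speed in the direction $e^{iU_t}$, where $U$ is a real Brownian motion. The pair formed by the angle and the position is a hypoelliptic diffusion on $\bbS\times\CC$, where $\bbS=\R/2\pi\Z$, and it lifts to $\R\times\CC$. Let $P_T$ be its semigroup. We study the smallest constant $K_q(T,v)$ such that, for all bounded measurable $f$,
\begin{equation}\label{eq:K}
|(d_xP_Tf,v)|\le K_q(T,v)\,\big(P_T|f|^p(x)\big)^{1/p},\qquad \frac1p+\frac1q=1 .
\end{equation}
Here $q\in[1,\infty)$, and for $p=\infty$ the last factor means $\|f\|_\infty$. For $p=2$, applying \eqref{eq:K} to $f-P_Tf(x)$ gives a reverse Poincaré inequality.

The diffusive limit of the process was studied by Angst, Bailleul and Tardif \cite{ABT}, and its heat kernel in small time by Perruchaud \cite{Pe}. The closest work to ours is that of Arnaudon, Bénéfice, Bonnefont and Féral \cite{ABBF}. Using an explicit Malliavin dual, they prove in their Theorem 5.1 that, for large $T$ and $v=(v_\R,v_\CC)$,
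\[
K_q(T,v)\le C_q\big(T^{-1/4}|v_\R|+T^{-1/2}|v_\CC|\big).
\]
For $p=\infty$, their Theorem 5.2 improves the horizontal rate $T^{-1/4}$ by a coupling, to $T^{-1/2}$ on $\bbS\times\CC$ and to $T^{-1/2}\ln T$ on $\R\times\CC$. Their Remarks 2 and 3 suggest that conditioning on the endpoint should give the rate $T^{-1/2}$ for all $p>1$. To our knowledge these are the best bounds available.

The process is a random walk on a Lie group of polynomial growth. For centred densities and sub-Laplacians on such groups, Alexopoulos \cite{Al1,Al2} proved Gaussian bounds, bounds on differences of the kernel, and Liouville theorems. His bounds compare a difference of the kernel with a Gaussian function. By contrast, \eqref{eq:K} compares a derivative of the kernel with the kernel itself, which here vanishes for $|z|>T$. This finite speed of propagation governs the dependence of $K_q$ on $q$.

Several of our tools are borrowed. Integrating by parts against a smooth minorant of a law is the splitting method used by Bally and Caramellino \cite{BC}. Iterating an estimate which leaves a small multiple of the gradient is in the spirit of Hairer and Mattingly \cite{HM}. The interpolation in Proposition~\ref{prop:hor} goes back to Lions and Villani \cite{LV}; see also Bobkov \cite{Bo}. Twisted operators and saddle points are classical for periodic elliptic operators \cite{KS,HKN}.

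\subsection{Organisation and main results}

Section~\ref{S2} presents the model and identifies $K_q(T,v)$ with the $L^q$ norm of a score function. We write a tangent vector at $x=(u,z)$ in the moving frame, as $v=(v_0,e^{iu}(v_1+iv_2))$. We put $\iota=1$ on $\R\times\CC$ and $\iota=0$ on $\bbS\times\CC$, and define
\begin{gather}
\sigma(v)^2=\iota v_0^2+\tfrac12v_1^2+\tfrac12(v_2+2v_0)^2,\qquad s_T=\sqrt{T\wedge1},\notag\\
\Theta_q(T,v)=\sqrt{\frac qT}\,\sigma(v)+\frac qT\,s_T|v_0|+\frac{q^2}{T^2}\big(|v_1|+s_T|v_2|\big).\label{eq:Theta}
\end{gather}

In Section~\ref{S3} we integrate by parts on short time blocks. This gives the optimal upper bound when $q\ge T$. Section~\ref{S4} gives a pointwise expansion of the score, which settles the range $q\le T$. Section~\ref{S5} proves matching lower bounds with exact eigenfunctions of the generator.

The main results are in Section~\ref{S6}. Theorem~\ref{T1} states that, with universal constants,
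\[
c\,\Theta_q(T,v)\le K_q(T,v)\le C\,\Theta_q(T,v)\qquad\text{for all }T>0,\ q\ge1\text{ and }v .
\]
In particular, on both state spaces and for every $p>1$,
\[
|(d_xP_Tf,v)|\le C_p\frac{|v|}{\sqrt T}\big(P_T|f|^p(x)\big)^{1/p},\qquad T\ge1 .
\]
On $\bbS\times\CC$ there is exactly one direction, $(v_0,v_1,v_2)=(1,0,-2)$, in which the decay is faster, and there the rate is $T^{-1}$. Theorem~\ref{T2} gives the exact asymptotic constant
\[
\lim_{T\to\infty}\sqrt T\,K_q(T,v)=\|\mathcal N\|_q\,\sigma(v),
\]
where $\mathcal N$ is a standard Gaussian variable. Theorem~\ref{T3} treats the endpoint $p=1$. Theorem~\ref{T4} extends the last limit to $\R^d$; for $d\ge3$ we do not obtain bounds uniform in $q$. Finally, Theorem~\ref{T5} extends the Liouville theorem of \cite{ABBF} to unbounded functions.

\section{The model and its score function}\label{S2}

Unless a dependence is indicated, $c$ and $C$ are positive universal constants which may change from line to line. We identify $z=z_1+iz_2$ with $(z_1,z_2)$. A dot denotes the bilinear scalar product, so that $\lambda\cdot e^{iu}=\lambda_1\cos u+\lambda_2\sin u$.

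\subsection{The model on $\bbS\times\CC$ and on $\R\times\CC$}

The generator is $L=\frac12\partial_u^2+e^{iu}\cdot\nabla_z$. Both state spaces are groups for the law $(u,z)(u',z')=(u+u',z+e^{iu}z')$, and Lebesgue measure is invariant. The process started at $x$ is $X^x_t=xX_t$, where
\[
X_t=(B_t,Z_t),\qquad Z_t=\int_0^te^{iB_s}ds,
\]
and $B$ is a standard Brownian motion. The increments $X_s^{-1}X_t$ are independent and stationary. Thus $L$ is left invariant, and $K_q(T,v)$ depends on $(x,v)$ only through $(v_0,v_1,v_2)$. We usually take $x=0$.

To treat both spaces together, put $n=2+\iota$ and, for $y=(u,z)$,
\[
\begin{array}{llll}
\bar y=(u,z_1,z_2),&\hat v=(v_0,v_1,v_2+2v_0),&\Sigma=\mathrm{diag}(1,2,2)&\text{if }\iota=1,\\[2pt]
\bar y=(z_1,z_2),&\hat v=(v_1,v_2+2v_0),&\Sigma=\mathrm{diag}(2,2)&\text{if }\iota=0.
\end{array}
\]
Then $\sigma(v)^2=\hat v\cdot\Sigma^{-1}\hat v$ and $|v|\le C(\sigma(v)+|v_0|)$. We shall also use that $\Theta_q\le\Theta_{aq}\le a^2\Theta_q$ for $a\ge1$.

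Itô's formula gives $Z_T=2-2e^{iB_T}+2i\int_0^Te^{iB_s}dB_s$. Hence, for $T\ge1$ and $q\ge1$,
\begin{equation}\label{eq:tail}
\PP(|\bar X_T|>r)\le Ce^{-cr^2/T},\qquad \|\bar X_T\|_q\le C\sqrt{qT}.
\end{equation}

\subsection{The score and the best constant}

We use the following standard consequences of Hörmander's condition \cite{Ho}, \cite[Chapter 2]{Nu}. The variable $X_t$ has a density $\rho_t(y)$, which is smooth in $(t,y)$ for $t>0$, vanishes for $|z|>t$, and solves
\begin{equation}\label{eq:FP}
\partial_t\rho_t=L^*\rho_t=\tfrac12\partial_u^2\rho_t-e^{iu}\cdot\nabla_z\rho_t .
\end{equation}
On $\R\times\CC$, for fixed $t$, every derivative of $\rho_t$ has Gaussian decay in $u$. Indeed, Malliavin's formula and the Cauchy--Schwarz inequality bound it by a constant times $\PP(|B_t|\ge|u|)^{1/2}$.

The transition density is $\rho_t(x,y)=\rho_t(x^{-1}y)$. On $\{\rho_T>0\}$ define the score
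\[
S^v_T(y)=\big(d_x\ln\rho_T(x,y)|_{x=0},v\big).
\]
The differential of a smooth nonnegative function vanishes at its zeros. Therefore, for every measurable $f$ of at most exponential growth,
\begin{equation}\label{eq:score}
(d_0P_Tf,v)=\E[f(X_T)S_T^v(X_T)],\qquad\text{and so}\qquad K_q(T,v)=\|S^v_T(X_T)\|_q .
\end{equation}
In particular, \eqref{eq:K} extends to such $f$, and it suffices to prove it for $f\in C_b^\infty$. The constant $K_q(T,v)$ is subadditive in $v$ and nondecreasing in $q$. It is nonincreasing in $T$, by the semigroup property and Jensen's inequality. Its value on $\bbS\times\CC$ is at most its value on $\R\times\CC$.

Let $e_0$ be the vector with coordinates $(1,0,0)$, and let $J(u,z)=(-u,e^{-iu}z)$. Replacing $B_s$ by $B_{T-s}-B_T$ shows that $J(X_T)$ has the law of $X_T$, so $\rho_T\circ J=\rho_T$. Thus
\[
\rho_T\big((a,0),(u,z)\big)=\rho_T(u-a,e^{-ia}z)=\rho_T(a-u,e^{-iu}z).
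\]
Differentiating at $a=0$ gives $S_T^{e_0}=(\partial_u\ln\rho_T)\circ J$, whence
\begin{equation}\label{eq:rev}
K_q(T,e_0)=\|\partial_u\ln\rho_T(X_T)\|_q .
\end{equation}

\section{Integration by parts on blocks}\label{S3}

In this section we work on $\R\times\CC$. The resulting bounds on $K_q$ then hold on both spaces. We put $b(\omega)=\sqrt\omega+\omega^2$.

\subsection{A minorisation which is uniform in small time}

\begin{lemma}\label{lem:minor}
There is $a>0$ such that, for every $\tau\in(0,1]$, some $\chi\in C_c^\infty(\R\times\CC)$ satisfies
\[
0\le\chi\le\rho_\tau,\qquad\int\chi=a,\qquad|\nabla_z\chi|+|L^*\chi|\le C\tau^{-2}\rho_\tau .
\]
\end{lemma}

\begin{proof}
For $\ve\in[0,1]$ and a continuous path $\beta$ on $[0,1]$, put
\[
F_\ve(\beta)=\Big(\beta_1,\ \int_0^1\frac{1-\cos(\ve\beta_s)}{\ve^2}ds,\ \int_0^1\frac{\sin(\ve\beta_s)}{\ve}ds\Big),
\]
extended by continuity at $\ve=0$. If $\beta$ is a Brownian motion, then $X_\tau$ has the law of $D_\tau(F_{\sqrt\tau}(\beta))$, where $D_\tau(y_0,y_1,y_2)=(\tau^{1/2}y_0,\ \tau-\tau^2y_1+i\tau^{3/2}y_2)$.

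Fix $\ve_0\in[0,1]$. The differential of $F_{\ve_0}$ at the path $\gamma_s=s$ consists in integrating against the three measures $\delta_1$, $\ve_0^{-1}\sin(\ve_0s)ds$ and $\cos(\ve_0s)ds$. They are linearly independent, also for $\ve_0=0$. So this differential is bijective on some three-dimensional subspace $V$ of the Cameron--Martin space.

Write $\beta=\eta+\beta'$, where $\eta$ is a standard Gaussian vector of $V$ and $\beta'$ is independent of $\eta$. The projection $\gamma'$ of $\gamma$ on $V^\perp$ lies in the support of the law of $\beta'$. The map $\eta\mapsto F_\ve(\eta+\beta')$ depends continuously on $(\ve,\beta')$ for local $C^1$ convergence. By the inverse function theorem, for all $(\ve,\beta')$ near $(\ve_0,\gamma')$ it sends a fixed ball of $V$ diffeomorphically, with uniformly bounded Jacobian, onto a set containing a fixed ball of $\R^3$. Integrating in $\beta'$, we see that the law of $F_\ve(\beta)$ dominates a fixed multiple of Lebesgue measure on that ball, for all $\ve$ near $\ve_0$.

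By compactness of $[0,1]$, there are $c_0,r>0$ such that, for every $\ve$, this law dominates $c_0$ times Lebesgue measure on some ball of radius $r$. Let $\chi_0$ be a translate of a fixed bump function with values in $[0,1]$, supported in the ball corresponding to $\ve=\sqrt\tau$. Take $\chi=c_0\tau^{-4}\chi_0\circ D_\tau^{-1}$. On its support $\rho_\tau\ge c_0\tau^{-4}$, and the derivatives $\partial_u^2$, $\partial_{z_1}$, $\partial_{z_2}$ produce the factors $\tau^{-1}$, $\tau^{-2}$, $\tau^{-3/2}$.
\end{proof}

\subsection{The vertical and time derivatives}

\begin{proposition}\label{prop:vert}
For all $T>0$ and $q\ge1$,
\[
\|\nabla_z\ln\rho_T(X_T)\|_q+\|\partial_T\ln\rho_T(X_T)\|_q\le C\,b(q/T).
\]
In particular, $K_q(T,v)\le Cb(q/T)|v|$ when $v_0=0$.
\end{proposition}

\begin{proof}
We may assume $q\ge2$. Let $A$ be one of the operators $\partial_{z_1},\partial_{z_2},L$. It commutes with $P_t$ on $C_b^\infty$. By duality and \eqref{eq:FP}, it suffices to prove, for $f\in C_b^\infty$, that
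\begin{equation}\label{eq:A}
|AP_Tf|\le Cb(q/T)(P_T|f|^p)^{1/p}.
\end{equation}

\underline{Step 1: one block.} Let $\tau\le1$, take $\chi$ from Lemma~\ref{lem:minor}, and put $w=\chi/\rho_\tau\in[0,1]$. Then $\E[w(X_\tau)]=a$. For $g\in C_b^\infty$, the function $y\mapsto(Ag)(xy)$ is obtained from $y\mapsto g(xy)$ by applying either $L$ or a derivative in a fixed unit direction of the $z$-plane. Integrating by parts against $\chi$ gives
\begin{equation}\label{eq:block}
\E[w(X_\tau)(Ag)(xX_\tau)]=\E[\zeta(x,X_\tau)g(xX_\tau)],
\end{equation}
where $\zeta$ does not depend on $g$ and $|\zeta|\le C\tau^{-2}$. Taking $g=1$ shows that $\E[\zeta(x,X_\tau)]=0$.

\underline{Step 2: many blocks.} Fix an integer $N$ with $e^{-aN/2}\le1/8$. Given $t>0$, put
\[
m=\lceil\max(Nq,t)\rceil,\qquad\tau=t/m\le1,\qquad\gamma=N/m\le1/q .
\]
Let $x_k=X^x_{k\tau}$, $Y_k=x_{k-1}^{-1}x_k$, $\zeta_k=\zeta(x_{k-1},Y_k)$ and $g_k=P_{t-k\tau}g$. Let $R_k=\prod_{j\le k}(1-\gamma w(Y_j))$, with $R_0=1$. Since $Ag_{k-1}=P_\tau Ag_k$, the Markov property and \eqref{eq:block} give
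\[
\E[R_{k-1}Ag_{k-1}(x_{k-1})]=\E[R_kAg_k(x_k)]+\gamma\,\E[R_{k-1}\zeta_k\,g(X_t^x)].
\]
Summing over $k$, we get
\[
AP_tg(x)=\E[R_mAg(X_t^x)]+\E[Mg(X_t^x)],\qquad M=\gamma\sum_{k=1}^mR_{k-1}\zeta_k .
\]
The terms of $M$ are martingale differences bounded by $C\gamma\tau^{-2}$. By the Azuma--Hoeffding inequality,
\[
\|M\|_q\le C\gamma\tau^{-2}\sqrt{qm}=CN\sqrt{q/m}\,(m/t)^2\le Cb(q/t).
\]
For the last inequality, use $t\le m\le2t$ if $t\ge Nq$, and $q\le m\le2Nq$ otherwise. Next, $q\gamma\le1$ implies $(1-\gamma w)^q\le e^{-q\gamma w}\le1-q\gamma w/2$. By independence, $\|R_m\|_q\le e^{-a\gamma m/2}\le1/8$. Hölder's inequality now yields
\begin{equation}\label{eq:contr}
|AP_tg|\le Cb(q/t)(P_t|g|^p)^{1/p}+\tfrac18(P_t|Ag|^p)^{1/p}.
\end{equation}

\underline{Step 3: iteration.} Let $t_j=2^{-j}T$ and $a_j=\big(P_{T-t_j}|AP_{t_j}f|^p(x)\big)^{1/p}$. Apply \eqref{eq:contr} with $t=t_j$ and $g=P_{t_j}f$. Minkowski's and Jensen's inequalities, with $b(2^j\omega)\le4^jb(\omega)$, give
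\[
a_{j-1}\le C4^jb(q/T)\big(P_T|f|^p(x)\big)^{1/p}+\tfrac18a_j .
\]
Since $a_j\le\|Af\|_\infty$ for all $j$, and $a_0=|AP_Tf(x)|$, iterating proves \eqref{eq:A}.
\end{proof}

\subsection{Application to the horizontal derivative}

\begin{proposition}\label{prop:hor}
For all $T>0$ and $q\ge1$, one has $K_q(T,e_0)\le C\sqrt{b(q/T)}$.
\end{proposition}

\begin{proof}
We may assume $q\ge4$. Write $\rho=\rho_T$ and let primes denote derivatives in $u$. For $\ve>0$ the integral $I_\ve=\int|\rho'|^q(\rho+\ve)^{1-q}$ is finite. An integration by parts in $u$ and Hölder's inequality give
\[
I_\ve=\frac{q-1}{q-2}\int|\rho'|^{q-2}\rho''(\rho+\ve)^{2-q}\le\frac32I_\ve^{1-2/q}\Big(\int|\rho''|^{q/2}(\rho+\ve)^{1-q/2}\Big)^{2/q}.
\]
By \eqref{eq:FP}, $\rho''=2\partial_T\rho+2e^{iu}\cdot\nabla_z\rho$, and this vanishes wherever $\rho$ does. Proposition~\ref{prop:vert} therefore gives $I_\ve^{2/q}\le Cb(q/T)$. Let $\ve\to0$ and use \eqref{eq:rev}.
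\end{proof}

For fixed $q$ and large $T$ this is the rate $T^{-1/4}$ of \cite{ABBF}. It will turn out to be optimal when $q\ge T\ge1$. In small time we use a variant of the transfer from horizontal to vertical derivatives in the proof of \cite[Theorem 5.1]{ABBF}.

\begin{proposition}\label{prop:small}
If $T\le1$, $q\ge1$ and $v_1=0$, then $K_q(T,v)\le C\big(qT^{-1/2}|v_0|+q^2T^{-3/2}|v_2|\big)$.
\end{proposition}

\begin{proof}
Put $t=T/(2q)$ and $\mu=|v_0|+|v_2|/t$. Let $h$ be the polynomial of degree at most two with $h(0)=v_0$, $h(t)=0$ and $\int_0^th=-v_2$. On $[0,t]$ it satisfies $|h|+t|\dot h|\le C\mu$. For $g\in C_b^\infty$,
\[
(d_0P_tg,v)=\E\big[v_0\partial_ug(X_t)+(iv_2+iv_0Z_t)\cdot\nabla_zg(X_t)\big].
\]
Gaussian integration by parts in the Cameron--Martin direction $v_0-h$ gives
\[
\E\Big[v_0\partial_ug(X_t)+\Big(i\int_0^t(v_0-h(s))e^{iB_s}ds\Big)\cdot\nabla_zg(X_t)\Big]=-\E\Big[g(X_t)\int_0^t\dot h\,dB\Big].
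\]
Subtracting, we obtain
\[
(d_0P_tg,v)=-\E\Big[g(X_t)\int_0^t\dot h\,dB\Big]+\E\Big[\Big(i\int_0^th(s)(e^{iB_s}-1)ds\Big)\cdot\nabla_zg(X_t)\Big].
\]
The two integrals have $L^q$ norms at most $C\mu\sqrt{q/t}$ and $C\mu t\sqrt{qt}$. Take $g=P_{T-t}f$. Since $T-t\ge T/2$ and $q\ge T$, Proposition~\ref{prop:vert} gives $|\nabla_zg|\le C(q/T)^2(P_{T-t}|f|^p)^{1/p}$. Hence
\[
K_q(T,v)\le C\mu\big(\sqrt{q/t}+t\sqrt{qt}\,q^2/T^2\big)\le C\mu\,q/\sqrt T .\qedhere
\]
\end{proof}

Since $b(\omega)\le2\omega^2$ for $\omega\ge1$, the three propositions combine as follows.

\begin{corollary}\label{cor:crude}
If $q\ge T$, then $K_q(T,v)\le C\Theta_q(T,v)$. If $q\le2T$, then $K_q(T,v)\le C|v|$.
\end{corollary}

\section{Asymptotic behaviour of the score}\label{S4}

\subsection{The twisted operators}

Let $\alpha=(\kappa,\lambda)\in\CC\times\CC^2$ if $\iota=1$. If $\iota=0$, let $\alpha=\lambda$ and read $\kappa=0$ below. Write $\alpha=\theta+i\xi$ with $\theta,\xi\in\R^n$. On $L^2(\bbS)$ consider the semigroup
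\[
Q_t^\alpha\varphi(u)=\E\Big[\exp\Big(\kappa B_t+\int_0^t\lambda\cdot e^{i(u+B_s)}ds\Big)\varphi(u+B_t)\Big],
\]
with generator $H_\alpha=\frac12(\partial_u+\kappa)^2+\lambda\cdot e^{iu}$. In terms of the density on $\R\times\CC$, its kernel is
\[
k_t^\alpha(u,u')=\sum_{j\in\Z}\int e^{\kappa(u'+2\pi j-u)+\lambda\cdot z}\rho_t\big((u,0),(u'+2\pi j,z)\big)\,dz .
\]
Let $D=[-\frac12,\frac12]\times\R^2$ if $\iota=1$, and $D=\R^2$ if $\iota=0$. Fourier inversion gives, on either space and for every $\theta$,
\begin{equation}\label{eq:inv}
\rho_T(x,y)=\frac1{4\pi^2}\int_De^{\alpha\cdot(\bar x-\bar y)}k_T^\alpha(u,u')\,d\xi,\qquad x=(u,z),\ y=(u',z').
\end{equation}

\begin{lemma}\label{lem:spec}
Near $\alpha=0$ there are holomorphic maps $\Lambda(\alpha)\in\CC$ and $\phi_\alpha,\psi_\alpha\in C^2(\bbS)$, real for real $\alpha$, with $H_\alpha\phi_\alpha=\Lambda(\alpha)\phi_\alpha$, $\phi_0=1$ and $\psi_0=1/(2\pi)$. They have the following properties.
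\begin{enumerate}
\item For small $\alpha$ and $T\ge2$, the difference $k_T^\alpha(u,u')-e^{T\Lambda(\alpha)}\phi_\alpha(u)\psi_\alpha(u')$ and its derivative in $u$ are bounded by $Ce^{-T/4}$.
\item One has $\Lambda(\alpha)=\frac12\alpha\cdot\Sigma\alpha+O(|\alpha|^3)$. The function $f_\alpha(x)=e^{\alpha\cdot\bar x}\phi_\alpha(u)$ satisfies $P_Tf_\alpha=e^{T\Lambda(\alpha)}f_\alpha$ and
\begin{equation}\label{eq:m}
m_v(\alpha):=\frac{(d_0f_\alpha,v)}{f_\alpha(0)}=\alpha\cdot\hat v+v_0\,r(\alpha),\qquad r(\alpha)=O(|\alpha|^2).
\end{equation}
When $\kappa=0$, one has $r(\alpha)=-2\lambda_1\lambda_2+O(|\lambda|^3)$.
\item For each $\delta_1>0$ there is $c_1>0$ such that, for $|\theta|\le c_1$, $\xi\in D$, $|\xi|\ge\delta_1$, $T\ge2$ and every $j$,
\[
|k_T^\alpha|+|\partial_uk_T^\alpha|\le C_je^{-c_1T}(1+|\xi|)^{-j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $k_1^\alpha$ is an entire function of $\alpha$ with values in $C^2(\bbS\times\bbS)$. Integrating by parts in $z$, we see that its norm there is at most $C_j(1+|\xi|)^{-j}$ for $|\theta|\le1$ and $\xi\in D$. For $|\theta|\le1$, the definition of $Q_t^\alpha$ also gives
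\begin{equation}\label{eq:Qlip}
\sup_{t\le1}\|Q_t^\alpha\|\le C,\qquad\|Q_1^{\theta+i\xi}-Q_1^{i\xi}\|\le C|\theta| .
\end{equation}
Since $Q_T^\alpha=Q_1^\alpha Q_{T-2}^\alpha Q_1^\alpha$, an operator bound on the middle factor gives a bound on the kernel and on its derivative.

(1) The operator $Q_1^0$ has the simple eigenvalue $1$, and has norm $e^{-1/2}$ on functions of mean zero. By analytic perturbation theory \cite[Chapter VII]{Ka}, for small $\alpha$ the operator $Q_1^\alpha$ has a simple eigenvalue $e^{\Lambda(\alpha)}$ near $1$. Its projection $\Pi_\alpha$ is holomorphic, and $\|Q_1^\alpha(1-\Pi_\alpha)\|\le e^{-1/4}$. This projection commutes with the semigroup, so $Q_t^\alpha=e^{t\Lambda(\alpha)}\Pi_\alpha+O(e^{-t/4})$. Write its kernel as $\phi_\alpha(u)\psi_\alpha(u')$, with $\phi_\alpha$ of mean $1$. The regularity follows from $\Pi_\alpha=e^{-2\Lambda(\alpha)}Q_1^\alpha\Pi_\alpha Q_1^\alpha$, and reality from the simplicity of the eigenvalue.

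(2) Put $W(u)=\lambda\cdot e^{iu}$ and expand $H_\alpha\phi_\alpha=\Lambda(\alpha)\phi_\alpha$ in powers of $\alpha$. At first order, $\Lambda^{(1)}=0$ and $\phi^{(1)}=2W$. At second order,
\[
\tfrac12\partial_u^2\phi^{(2)}+2\kappa W'+\tfrac12\kappa^2+2W^2=\Lambda^{(2)}.
\]
Averaging gives $\Lambda^{(2)}=\frac12\kappa^2+\lambda\cdot\lambda$. For $\kappa=0$ we find $\phi^{(2)}=W^2-\frac12\lambda\cdot\lambda$. Hence $\phi_\alpha'(0)/\phi_\alpha(0)=2\lambda_2+r(\alpha)$, with $r$ as stated. The identity for $P_Tf_\alpha$ restates $Q_T^\alpha\phi_\alpha=e^{T\Lambda(\alpha)}\phi_\alpha$.

(3) Let $\xi\in D$ and write $\kappa=ik$, $\lambda=i\eta$. The contraction $Q_1^{i\xi}$ is compact, so it attains its norm at some unit vector $\varphi$. The function $\varphi_t=Q_t^{i\xi}\varphi$ satisfies
\[
\frac d{dt}\|\varphi_t\|^2=-\|(\partial_u+ik)\varphi_t\|^2 .
\]
If the norm equals $1$, then $(\partial_u+ik)\varphi_t=0$ for $0<t<1$. As $|k|\le\frac12$, periodicity forces $k=0$, and $\varphi_t$ is a nonzero constant in $u$. The equation $\partial_t\varphi_t=i(\eta\cdot e^{iu})\varphi_t$ then forces $\eta=0$.

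Thus $\|Q_1^{i\xi}\|<1$ for $\xi\ne0$. This norm is continuous in $\xi$ and tends to $0$ at infinity, so its supremum over $\xi\in D$, $|\xi|\ge\delta_1$, is less than $1$. By \eqref{eq:Qlip} the same holds for $Q_1^{\theta+i\xi}$, uniformly in small $\theta$.
\end{proof}

\subsection{A pointwise expansion}

Put $\ell_v(y)=\hat v\cdot\Sigma^{-1}\bar y$.

\begin{proposition}\label{prop:saddle}
There are $\delta>0$ and $T_0\ge2$ such that, for $T\ge T_0$ and $|\bar y|\le\delta T$,
\[
\rho_T(y)\ge cT^{-n/2}e^{-C|\bar y|^2/T},\qquad\Big|S_T^v(y)-\frac{\ell_v(y)}T\Big|\le C|v|\Big(\frac1T+\frac{|\bar y|^2}{T^2}\Big).
\]
\end{proposition}

\begin{proof}
Fix a small $\delta_1\le1/2$ such that the maps of Lemma~\ref{lem:spec} and $m_v$ are holomorphic near $\{|\alpha|\le3\delta_1\}$, and part (1) of that lemma holds there. We also require, for real $|\theta|,|\xi|\le\delta_1$, that $\Lambda(\theta)\ge0$, that $\phi_\theta(u)\psi_\theta(u')\ge c$, that $\Sigma_\theta:=\nabla^2\Lambda(\theta)$ lies between $\Sigma/2$ and $2\Sigma$, and that
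\[
\Lambda(\theta+i\xi)=\Lambda(\theta)+i\xi\cdot\nabla\Lambda(\theta)-\tfrac12\xi\cdot\Sigma_\theta\xi+\mathcal R,\qquad|\mathcal R|\le\min\big(C|\xi|^3,\tfrac18\xi\cdot\Sigma\xi\big).
\]
Let $c_1$ be given by Lemma~\ref{lem:spec}(3). If $\delta$ is small, the inverse function theorem provides a real $\theta$ with $|\theta|\le\delta_1\wedge c_1$ and
\[
\nabla\Lambda(\theta)=\bar y/T,\qquad\theta=\Sigma^{-1}\bar y/T+O(|\bar y|^2/T^2).
\]

For $F$ holomorphic and bounded on $\{|\alpha|<3\delta_1\}$, put
\[
I(F)=\int_{|\xi|\le\delta_1}e^{-\frac T2\xi\cdot\Sigma_\theta\xi+T\mathcal R}F(\theta+i\xi)\,d\xi,\qquad I_0=\int_{|\xi|\le\delta_1}e^{-\frac T2\xi\cdot\Sigma_\theta\xi}d\xi .
\]
Then $I_0$ is comparable to $T^{-n/2}$. We have $|e^{T\mathcal R}-1|\le CT|\xi|^3e^{T\xi\cdot\Sigma\xi/8}$ and
\[
F(\theta+i\xi)=F(\theta)+i\xi\cdot\nabla F(\theta)+O(\|F\|_\infty|\xi|^2).
\]
The linear term integrates to zero against the Gaussian weight. Therefore
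\begin{equation}\label{eq:Laplace}
I(F)=I_0\Big(F(\theta)\big(1+O(T^{-1/2})\big)+O(\|F\|_\infty/T)\Big).
\end{equation}

Use this $\theta$ in \eqref{eq:inv} and in its derivative at $x=0$. Let $F_0(\alpha)=\phi_\alpha(0)\psi_\alpha(u')$ and $G=4\pi^2e^{\theta\cdot\bar y-T\Lambda(\theta)}$. Parts (1) and (3) of Lemma~\ref{lem:spec}, together with $\Lambda(\theta)\ge0$, give
\begin{align*}
G\rho_T(y)&=I(F_0)+O(e^{-cT}),\\
G\Big[\big(d_x\rho_T(x,y)|_{x=0},v\big)-m_v(\theta)\rho_T(y)\Big]&=I\big((m_v-m_v(\theta))F_0\big)+O(|v|e^{-cT}).
\end{align*}
By \eqref{eq:Laplace}, the first line is at least $cT^{-n/2}$ for large $T$, which gives the lower bound on $\rho_T$. The second line is $O(|v|T^{-n/2-1})$, since the function inside $I$ vanishes at $\theta$. Hence $S_T^v(y)=m_v(\theta)+O(|v|/T)$, and \eqref{eq:m} concludes the proof.
\end{proof}

\subsection{Application to the moments of the score}

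\begin{proposition}\label{prop:Lq}
For $1\le q\le T$,
\[
\big\|S_T^v(X_T)-\ell_v(X_T)/T\big\|_q\le C|v|\,q/T .
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:crude} and \eqref{eq:tail}, the variable $\Delta=S_T^v(X_T)-\ell_v(X_T)/T$ satisfies $\|\Delta\|_{2q}\le C|v|$. This is enough when $T\le T_0$. Let $T\ge T_0$ and $\mathcal A=\{|\bar X_T|\le\delta T\}$. Proposition~\ref{prop:saddle} and \eqref{eq:tail} give
\[
\|\Delta\mathbf 1_{\mathcal A}\|_q\le C|v|\big(T^{-1}+T^{-2}\|\bar X_T\|_{2q}^2\big)\le C|v|q/T .
\]
On the complement, the Cauchy--Schwarz inequality gives
\[
\|\Delta\mathbf 1_{\mathcal A^c}\|_q\le\|\Delta\|_{2q}\,\PP(\mathcal A^c)^{1/(2q)}\le C|v|e^{-cT/q}\le C|v|q/T .\qedhere
\]
\end{proof}

\section{Exponential eigenfunctions and lower bounds}\label{S5}

\subsection{The diffusive range}

\begin{proposition}\label{prop:low1}
If $2\le q\le T$, then $K_q(T,v)\ge c\,\Theta_q(T,v)$.
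\end{proposition}

\begin{proof}
Put $\varrho=\ve\sqrt{q/T}$, with $\ve$ a small universal constant, and let $\alpha$ be real with $|\alpha|\le\varrho$. Here $1<p\le2$, and $\phi_\alpha,\phi_{p\alpha}$ take values in $[\frac12,2]$. Thus $f_\alpha^p\le8f_{p\alpha}$, and
\[
\big(P_Tf_\alpha^p(0)\big)^{1/p}\le16\,e^{T\Lambda(p\alpha)/p}.
\]
The derivative of $s\mapsto\Lambda(s\alpha)/s$ on $[1,2]$ is $O(|\alpha|^2)$, and $p-1\le2/q$. Hence $T\big(\Lambda(p\alpha)/p-\Lambda(\alpha)\big)\le CT|\alpha|^2/q\le C$. Testing \eqref{eq:K} with $f_\alpha$ gives
\[
|m_v(\alpha)|\le CK_q(T,v)\qquad\text{for all real }|\alpha|\le\varrho .
\]
Take $\kappa=0$ and $\lambda=(\varrho/2,\varrho/2)$. Then $m_v(\alpha)+m_v(-\alpha)=-v_0(\varrho^2+O(\varrho^3))$. For small $\ve$ it follows that $\varrho^2|v_0|\le CK_q(T,v)$. Returning to \eqref{eq:m} with $\alpha$ parallel to $\hat v$, we get $\varrho|\hat v|\le CK_q(T,v)$.

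These two bounds control the first two terms of \eqref{eq:Theta}. They also control the third, because $q\le T$ and $|v|\le C(\sigma(v)+|v_0|)$.
\end{proof}

\subsection{The ballistic range}

When $q\ge T$, our test functions concentrate near the boundary $|z|=T$ of the support. Let $\Omega\ge1$, let $\mathcal E$ be the top eigenvalue of the Mathieu operator $\frac12\partial_u^2+\Omega^2\cos u$ on $\bbS$, and let $\Psi$ be its positive even eigenfunction. On either state space, $f=e^{\Omega^2z_1}\Psi(u)$ satisfies $P_tf=e^{\mathcal Et}f$.

\begin{lemma}\label{lem:Mathieu}
One has $\Omega^2-\Omega/2\le\mathcal E\le\Omega^2$ and $\max\Psi=\Psi(0)$. The function $w=-\Psi'/\Psi$ satisfies
\[
|w(u)-2\Omega\sin(u/2)|\le2\sqrt\Omega,\qquad0\le u\le1 .
\]
\end{lemma}

\begin{proof}
The upper bound on $\mathcal E$ is clear. The inequality $\cos u\ge1-u^2/2$ and the Cameron--Martin formula give
\[
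e^{\mathcal Et}\Psi(0)\ge(\min\Psi)\,e^{\Omega^2t}\,\E\Big[e^{-\frac{\Omega^2}2\int_0^tB_s^2ds}\Big]=(\min\Psi)\,e^{\Omega^2t}(\cosh\Omega t)^{-1/2}.
\]
Letting $t\to\infty$ proves the lower bound.

Put $w_0=2\Omega\sin(u/2)$ and $\epsilon=2(\Omega^2-\mathcal E)\in[0,\Omega]$, so that $\Psi''=(w_0^2-\epsilon)\Psi$. On $[0,\pi]$, the function $\Psi''$ changes sign at most once, from negative to positive, and $\Psi'(0)=\Psi'(\pi)=0$. So $\Psi$ is nonincreasing and $w\ge0$ there. The difference $g=w-w_0$ solves
\[
g'=g\,(w+w_0)+\epsilon-\Omega\cos(u/2).
\]
On $[0,\pi]$ we have $w+w_0\ge|g|$ and $|\epsilon-\Omega\cos(u/2)|\le\Omega$. Hence $|g|'\ge g^2-\Omega$ wherever $g\ne0$. If $|g(u_0)|\ge2\sqrt\Omega$ for some $u_0\in[0,1]$, then $|g|'\ge\frac34g^2$ from $u_0$ on. So $g$ blows up by the point $u_0+2/(3\sqrt\Omega)<\pi$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:low2}
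Let $q\ge\max(T,1)$. For every $x$ and $v$ there is a measurable $f$ with
\[
0\le f\le e^{Cq},\qquad P_Tf(x)=1,\qquad|(d_xP_Tf,v)|\ge c\,\Theta_q(T,v).
\]
Consequently, $K_q(T,v)\ge c\,\Theta_q(T,v)$.
\end{proposition}

\begin{proof}
By left invariance we are free to choose $x$. Put $\omega=q/T$ and $s=s_T$, so that $\omega s^2\ge1$ and $s^2\le T$. Take $\Omega\in\{64\omega,512\omega\}$. Then $2\sqrt\Omega\le\Omega s/4$, and Lemma~\ref{lem:Mathieu} gives
\[
\tfrac12\Omega s\le w(s)\le2\Omega s,\qquad\ln\frac{\Psi(0)}{\Psi(s)}=\int_0^sw\le\Omega s^2\le\Omega T .
\]
Let $x=(\pm s,0)$, and let $f$ be the multiple of $e^{\Omega^2z_1}\Psi(u)$ with $P_Tf(x)=1$. Almost surely,
\[
f(X_T^x)\le e^{(\Omega^2-\mathcal E)T}\frac{\Psi(0)}{\Psi(s)}\le e^{3\Omega T/2}\le e^{768q}.
\]
By \eqref{eq:score}, truncating $f$ at this level changes neither $P_Tf(x)$ nor $d_xP_Tf$. Moreover,
\[
(d_xP_Tf,v)=\Omega^2v_1\cos s\mp\big(v_0w(s)+\Omega^2v_2\sin s\big).
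\]
Let $M$ be the largest modulus of this quantity over the four choices of the sign and of $\Omega$. Then $\omega^2|v_1|\le CM$, and for both values of $\Omega$,
\[
\big|v_2\sin s+v_0w(s)/\Omega^2\big|\le CM/\omega^2 .
\]
The ratio $w(s)/\Omega^2$ is at least $s/(128\omega)$ for the first value, and at most $s/(256\omega)$ for the second. Subtracting gives $\omega s|v_0|\le CM$, and then $\omega^2s|v_2|\le CM$. Since $\sqrt\omega\le\omega s\le\omega^2s\le\omega^2$, these bounds also control $\sqrt\omega\,\sigma(v)$. Thus $M\ge c\,\Theta_q(T,v)$.

The last assertion follows from $(P_Tf^p(x))^{1/p}\le\|f\|_\infty^{1/q}\le e^C$.
\end{proof}

\section{Optimal gradient estimates of the semigroup}\label{S6}

The first three theorems hold on both $\R\times\CC$ and $\bbS\times\CC$.

\begin{theorem}\label{T1}
There are universal constants $0<c<C$ such that, for all $T>0$, $q\in[1,\infty)$ and $v$, the best constant in \eqref{eq:K} satisfies
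\[
c\,\Theta_q(T,v)\le K_q(T,v)\le C\,\Theta_q(T,v),
\]
where $\Theta_q$ is defined in \eqref{eq:Theta}. In particular, $K_q(T,v)\le C|v|\big(\sqrt{q/T}+q^2/T^2\big)$ for $T\ge1$.
\end{theorem}

\begin{theorem}\label{T2}
For all $q\in[1,\infty)$ and $v$, one has $\sqrt T\,K_q(T,v)\to\|\mathcal N\|_q\,\sigma(v)$ as $T\to\infty$. In particular, the optimal reverse Poincaré inequality in the angle is
\[
|\partial_uP_Tf|^2\le\frac{2+\iota+o(1)}{T}\big(P_Tf^2-(P_Tf)^2\big).
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $T>0$, and consider bounded measurable $f\ge0$ with $P_Tf(x)=1$. Then
\begin{equation}\label{eq:LlogL}
|(d_xP_Tf,v)|\le C\,P_T\big(f\,\Theta_{1+\ln^+f}(T,v)\big)(x).
\end{equation}
On the other hand, for any $v\ne0$, the ratio $|(d_xP_Tf,v)|^2/\big(1+P_T(f\ln f)(x)\big)$ is unbounded over such $f$. Thus both the reverse logarithmic Sobolev inequality and the case $p=1$ of \eqref{eq:K} fail, at every time and in every direction.
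\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $q\ge T$, the upper bound is Corollary~\ref{cor:crude}. For $q\le T$, Proposition~\ref{prop:Lq} and \eqref{eq:tail} give
\[
K_q(T,v)\le C\sqrt{q/T}\,\sigma(v)+C|v|q/T\le C\Theta_q(T,v),
\]
because $|v|\le C(\sigma(v)+|v_0|)$ and $s_T=1$.

For $q\ge2$, the lower bound is given by Propositions~\ref{prop:low1} and~\ref{prop:low2}. For $1\le q<2$ and $v\ne0$, Hölder's inequality applied to the score gives
\[
K_q\ge K_1\ge K_2^3/K_4^2\ge c\,\Theta_2^3/\Theta_4^2\ge c\,\Theta_q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{lem:spec},
\[
\E\big[e^{i\xi\cdot\bar X_T/\sqrt T}\big]=\int_{\bbS}k_T^{i\xi/\sqrt T}(0,u')\,du'\longrightarrow e^{-\xi\cdot\Sigma\xi/2}.
\]
So $\ell_v(X_T)/\sqrt T$ converges in law to a centred Gaussian variable of variance $\hat v\cdot\Sigma^{-1}\hat v=\sigma(v)^2$. Its moments converge too, by \eqref{eq:tail}. Proposition~\ref{prop:Lq} gives the limit. Finally, $\sigma(e_0)^2=2+\iota$.
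\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $x=0$, and write $f$ and $S$ for $f(X_T)$ and $S_T^v(X_T)$. The event $\{f\le1\}$ contributes at most $K_1\le C\Theta_1$ to $\E[f|S|]$. For $k\ge1$, let $\mathcal A_k=\{e^{k-1}<f\le e^k\}$. By Hölder's inequality and Theorem~\ref{T1},
\[
\E[f|S|\mathbf 1_{\mathcal A_k}]\le Ce^k\Theta_{k+1}\PP(\mathcal A_k)^{k/(k+1)}\le Ce^k\Theta_{k+1}\big(e^2\PP(\mathcal A_k)+e^{-2k}\big).
\]
The last step follows by distinguishing whether or not $\PP(\mathcal A_k)\ge e^{-2(k+1)}$. On $\mathcal A_k$ we have $e^k\Theta_{k+1}\le4ef\,\Theta_{1+\ln^+f}$. Also $\sum_ke^{-k}\Theta_{k+1}\le C\Theta_1$, and $\Theta_1\le\E[f\,\Theta_{1+\ln^+f}]$. Summing over $k$ proves \eqref{eq:LlogL}.

The functions of Proposition~\ref{prop:low2} satisfy $P_T(f\ln f)(x)\le Cq$ and $|(d_xP_Tf,v)|\ge c_{T,v}\,q$, with $c_{T,v}>0$. Letting $q\to\infty$ proves the second assertion.
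\end{proof}

The large time result extends to the kinetic Brownian motion $(\nu_t,Z_t)$ on $\bbS^{d-1}\times\R^d$, whose generator is $\frac12\Delta_\nu+\nu\cdot\nabla_z$. We define $K_q(T,v)$ by \eqref{eq:K}, for $v=(v_\nu,v_z)$.

\begin{theorem}\label{T4}
For all $d\ge2$ and $q\in[1,\infty)$,
\[
\lim_{T\to\infty}\sqrt T\,K_q(T,v)=\|\mathcal N\|_q\,\frac{\sqrt{d(d-1)}}2\,\Big|v_z+\frac2{d-1}v_\nu\Big| .
\]
\end{theorem}

\begin{proof}
We follow Section~\ref{S4} in the case $\iota=0$, with constants depending on $d$. Now $n=d$, $\bar y=z$, $D=\R^d$ and $H_\lambda=\frac12\Delta_\nu+\lambda\cdot\nu$ on $L^2(\bbS^{d-1})$. The factor in \eqref{eq:inv} is $(2\pi)^{-d}$.

The proof of Lemma~\ref{lem:spec} used three facts, which remain true. The transition density is smooth and compactly supported in the displacement. The operator $H_0$ has a spectral gap of at least $1/2$. For imaginary $\lambda$ there is an energy identity, which now reads $\frac d{dt}\|\varphi_t\|^2=-\|\nabla\varphi_t\|^2$. Since $\Delta_\nu\nu=-(d-1)\nu$, the expansion in $\lambda$ becomes
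\[
\phi_\lambda=1+\frac{2\lambda\cdot\nu}{d-1}+O(|\lambda|^2),\qquad\Lambda(\lambda)=\frac{2\,\lambda\cdot\lambda}{d(d-1)}+O(|\lambda|^3).
\]
Thus $\Sigma=\frac4{d(d-1)}\mathrm{Id}$, and $m_v(\lambda)=\lambda\cdot\hat v+O(|v||\lambda|^2)$ with $\hat v=v_z+\frac2{d-1}v_\nu$. The proof of Proposition~\ref{prop:saddle} is unchanged. Estimate \eqref{eq:tail} holds because $Z_t+\frac2{d-1}\nu_t$ is a martingale with bracket at most $Ct$.

It remains to replace Corollary~\ref{cor:crude}. By \cite[Theorem 3.2]{AT}, on a compact manifold and under the parabolic Hörmander condition, $(d_xP_1f,v)=\E[f(X_1^x)\Phi v]$ with $\Phi$ in every $L^q$, $q<\infty$. We apply this on $\bbS^{d-1}\times(\R/4\Z)^d$, which is legitimate since $|Z_1-Z_0|\le1$. It gives $K_{2q}(T,v)\le K_{2q}(1,v)\le C_q|v|$ for $T\ge1$. Proposition~\ref{prop:Lq} then holds with a constant depending on $q$, and we conclude as for Theorem~\ref{T2}.
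\end{proof}

We end with the Liouville property in the plane. For bounded functions it is \cite[Theorem 5.3]{ABBF}. Statements of the type below are known for centred densities and sub-Laplacians \cite{Al1,Al2}; here they follow quickly from the rate $T^{-1/2}$.

\begin{theorem}\label{T5}
Let $Lh=0$ on $\R\times\CC$.
\begin{enumerate}
\item If $h\ge0$, then $h$ is constant.
\item If $h(x)=o(|x|^2)$ at infinity, then $h$ is a linear combination of $1$, $u$, $z_1+2\cos u$ and $z_2+2\sin u$.
\end{enumerate}
\end{theorem}

The case of $\bbS\times\CC$ follows by lifting. The growth condition is sharp, since $|z+2e^{iu}|^2-4u^2$ is harmonic.

\begin{proof}
If $h$ has polynomial growth, then $h(X_t^x)$ is a martingale and $P_Th=h$. Theorem~\ref{T1} then gives
\begin{equation}\label{eq:harm}
|d_xh|\le C_pT^{-1/2}\|h(xX_T)\|_p,\qquad T\ge1,\ p>1 .
\end{equation}

(1) Since $h(X_t)$ is a nonnegative local martingale, $P_Th(0)\le h(0)$. Proposition~\ref{prop:saddle} with $T=R^2$ gives $\int_{|y|\le R}h\le CR^3h(0)$ for large $R$. By hypoellipticity and the closed graph theorem, $|g(0)|\le C\int_{|y|\le1}|g|$ for every harmonic $g$. Applying this to $g(y)=h(xy)$ yields $h(x)\le Ch(0)(1+|x|)^3$.

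Fix $x$. We now have $\|h(xX_T)\|_1=h(x)$ and $\|h(xX_T)\|_2=O(T^{3/2})$. Interpolation gives $\|h(xX_T)\|_{12/11}=O(T^{1/4})$. Letting $T\to\infty$ in \eqref{eq:harm} with $p=12/11$ shows that $d_xh=0$.

(2) Taking $p=2$ and $T=|x|^2$ in \eqref{eq:harm} gives $|d_xh|=o(|x|)$. Each $\partial_{z_j}h$ is therefore a harmonic function of sublinear growth. Applying \eqref{eq:harm} to it and letting $T\to\infty$ shows that it is constant. After subtracting a combination of the harmonic functions $z_1+2\cos u$ and $z_2+2\sin u$, we are left with a harmonic function of $u$ alone, which is affine.
\end{proof}

\end{document}
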